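# On the Complexity of Counting Subsequence Occurrences: Approximation and Parity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Counting subsequence occurrences is the problem of finding in how many ways a pattern $P[1..m]$ can be obtained by deleting symbols from a text $T[1..n]$. This number is the binomial coefficient of two words and, up to a known factor, the likelihood of a transmission over the deletion channel. A textbook dynamic program computes it with $O(nm)$ additions. To our knowledge, neither a polynomial improvement nor a superlinear conditional lower bound was known. We determine the complexity of the approximate and the modular versions under the Orthogonal Vectors (OV) Hypothesis. Approximating the count within a factor of two takes time $(n+m^2)^{1\pm o(1)}$ over every fixed alphabet with at least two symbols. The upper bound is a deterministic approximation scheme, and the lower bound extends to maximum-likelihood decoding between two binary codewords. Computing the count modulo any fixed prime takes time $(nm)^{1\pm o(1)}$, even for binary strings. Both reductions build on the three-row gadget that Equi, Grossi, Mäkinen and Tomescu used for pattern matching in graphs.

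## 1 Introduction

The number of occurrences of one string as a subsequence of another is studied in several areas. In combinatorics on words it generalizes the binomial coefficient [13] and gives the entries of Parikh matrices [16]. In probability it is the subject of hidden word statistics [9, 10]. In coding theory it describes the deletion channel [3, 15]. If each symbol of $T$ is deleted independently with probability $q$, then $P$ is received with probability $q^{n-m}(1-q)^m$ times the number of occurrences of $P$ in $T$. Choosing the most likely codeword therefore means comparing such numbers.

The *Counting Subsequence Occurrences* (CSO) problem asks for this number, written $\binom{T}{P}$. A greedy scan decides in linear time whether it is zero. The standard algorithm for its value fills a table indexed by the prefixes of $T$ and $P$, with one addition per entry [7]. The count itself may have $\Theta(n)$ bits, so it is natural to run the table in floating-point arithmetic or modulo a prime. Both variants take $O(nm)$ time.

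For many similar tables, quadratic time is known to be conditionally optimal. Examples are edit distance [4] and the longest common subsequence [1, 6]. The results closest to our problem concern occurrences confined to a short window of the text. They are due to Bille et al. [5] and to Kosche et al. [11]; see [12] for a survey. Parity versions of other polynomial-time problems are studied in [2]. The window reductions do not give a bound for CSO. Their texts may contain exponentially many occurrences outside the short windows, and the number of these depends on the input in an uncontrolled way.

In this work we give tight bounds for both variants. For approximation, the quadratic cost is unavoidable when $m=\Theta(n)$, but the table can be beaten for shorter patterns: the right bound is $n+m^2$. For modular counting, the table is optimal for every polynomial relation between $m$ and $n$. For example, when $m=\sqrt n$ the count can be approximated in almost linear time, while its parity requires $n^{3/2-o(1)}$ time. The lower bounds are conditional and concern the worst case. They also apply to computing the full integer, whose exact bit complexity we do not determine.

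Our starting point is the reduction of Equi, Grossi, Mäkinen and Tomescu [8] from OV to pattern matching in labeled graphs. It places a row of gadgets that test orthogonality between two rows of "jolly" gadgets that accept every vector. A match starts in the first row, passes one test, and finishes in the last row. With subsequences the test cannot be made compulsory, because existence is easy to decide. In Section 3 we instead interleave the rows in one text and give a passed test a weight that dominates all other occurrences. In Section 5 we keep the rows apart and cancel the unwanted occurrences. There each test is read forwards and backwards, in analogy with the zig-zag matching of [8].

Several other ingredients have known origins. Padding that rewards unused text appears in [1, 6]. The matrices of Section 5 are extended Parikh matrices [16], and the use of commutators to multiply entries follows Ben-Or and Cleve [18]. Storing a monotone table only where it grows by a fixed factor is a technique from approximate knapsack counting [17]. Section 4 combines it with a higher-order expansion between the stored positions.

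## 2 Definitions

We work on a word RAM, logarithms are binary, and $S(i,j]$ denotes $S[i+1..j]$.

In the OV problem we are given two lists $X,Y$ of $N$ vectors in $\{0,1\}^d$, and we ask whether $x\cdot y=0$ for some $x\in X$ and $y\in Y$. The *OV Hypothesis* states that, for every $\epsilon>0$, no bounded-error randomized algorithm solves this problem in $O(N^{2-\epsilon}\mathrm{poly}(d))$ time. Such an algorithm would decide CNF formulas with $v$ variables and arbitrary clause width in time $2^{(1-\epsilon/2)v}$ times a polynomial in their size [19]. That question remains open after the recently announced refutations of the exponential time hypotheses for fixed width [14].

**Definition 1 (Occurrence).** An *occurrence* of $P[1..m]$ in $T[1..n]$ is a sequence of positions $j_1<\dots<j_m$ with $T[j_i]=P[i]$ for all $i$. The number of occurrences is $\binom TP$. The empty pattern has one occurrence.

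**Problem 1 (Counting Subsequence Occurrences).**
INPUT: A text $T$ of length $n$ and a pattern $P$ of length $m\le n$.
OUTPUT: The number $\binom TP$.

Approximate answers are given in floating-point form. Our first result rules out fast algorithms even for very coarse approximations.

**Theorem 2.** *Let $0\le\delta<1/2$ and $\epsilon>0$. Unless the OV Hypothesis fails, no $O(n^{2-2\delta-\epsilon})$-time algorithm approximates CSO within a factor $2^{n^\delta}$, even for binary strings with $m=\Theta(n)$.*

**Corollary 3.** *Unless the OV Hypothesis fails, for no $\epsilon>0$ can the following be done in $O(n^{2-\epsilon})$ time: given two binary codewords of length $n$ and an output of the deletion channel, decide which codeword has the larger likelihood.*

The case $\delta=0$ of Theorem 2 shows that a factor-two approximation needs $m^{2-o(1)}$ time. It also needs $\Omega(n)$ time, already to find a single $\mathtt 1$ in the text. The next result matches both terms.

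**Theorem 4.** *For every fixed alphabet and every $0<\rho<1$, a deterministic algorithm computes a number between $(1-\rho)\binom TP$ and $\binom TP$ in time*
$$(n+m^2)\cdot 2^{O(\sqrt{\log(m/\rho)})}\cdot\mathrm{polylog}(n).$$

No such improvement is possible for residues.

**Theorem 5.** *Fix a prime $p$, and let $0<\gamma\le1$ and $\epsilon>0$. Unless the OV Hypothesis fails, no $O(n^{1+\gamma-\epsilon})$-time algorithm computes $\binom TP\bmod p$ for all binary strings with $|T|\le n$ and $|P|\le n^\gamma$.*

We use two formulas throughout. Splitting an occurrence at a cut of the text gives
$$\binom{T_1T_2}{P}=\sum_{P=P_1P_2}\binom{T_1}{P_1}\binom{T_2}{P_2}.\tag{1}$$
The second formula concerns binary strings that begin and end with $\mathtt1$.

**Definition 6 (Gaps and skeletons).** Write $\langle u_1,\dots,u_\ell\rangle=\mathtt1\mathtt0^{u_1}\mathtt1\cdots\mathtt1\mathtt0^{u_\ell}\mathtt1$, and call the possibly empty run $\mathtt0^{u_g}$ its $g$-th *gap*. A *skeleton* of $\langle u_1,\dots,u_\ell\rangle$ in $\langle v_1,\dots,v_{\ell'}\rangle$ is a sequence $0\le s_0<\dots<s_\ell\le\ell'$, which specifies where the ones of the pattern are placed. It *assigns* the text gaps $s_{g-1}+1,\dots,s_g$ to pattern gap $g$. It has $s_\ell-s_0-\ell$ *skips*, which are the unused ones between its first and last one. Its *weight* is
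$$\prod_{g=1}^{\ell}\binom{v_{s_{g-1}+1}+\dots+v_{s_g}}{u_g}.\tag{2}$$

The weight counts the ways to place the zeros. Hence the number of occurrences is the total weight of all skeletons.

## 3 Approximate Counting

From an OV instance we first build strings $P'$ and $T'$. For these strings, orthogonality is detected by a sum in which every skip is penalized. We then add padding that turns this sum into an ordinary count.

### 3.1 Pattern

Let $D=2d+3$ and $\kappa=N(D+4)+1$. Define the integer sequences
$$F(x)=0\,0\;1\,x[1]\;1\,x[2]\cdots1\,x[d]\;1,\qquad a=1^\kappa\,F(x_1)\cdots F(x_N)\,1^\kappa .$$
Each $F(x)$ has length $D$, so $a$ has length $\mu=2\kappa+ND$. Every $F(x_i)$ is preceded by a $1$. The factor $00$ occurs in $a$ only at the start of some $F(x_i)$, and $000$ does not occur.

For an integer $B$ specified below, let
$$P'=\langle Ba_1,\,0,\,Ba_2,\,0,\,\dots,\,0,\,Ba_\mu\rangle .$$
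Thus gap $2k-1$ has length $Ba_k\in\{0,B\}$, and the even gaps are empty.

### 3.2 Text

Let $Q=2^{12}$ and $\kappa'=\kappa+ND$. Writing $\bar y[h]=1-y[h]$, define
$$H(y)=Q\;0\,0\;1\,\bar y[1]\;1\,\bar y[2]\cdots1\,\bar y[d]\;Q,$$
$$t=0^{\kappa'}\,H(y_1)\,000\,H(y_2)\,000\cdots H(y_N)\,000\;0^{\kappa'}.$$
Each $H(y)$ has length $D+1$. The length of $t$ is $\nu=2\kappa'+N(D+4)$, and $\kappa'=\nu-\mu+1$. Let
$$T'=\langle B,\,Bt_1,\,B,\,Bt_2,\,\dots,\,B,\,Bt_\nu,\,B\rangle .$$
The odd gaps of $T'$ are *jolly*: each accepts any gap of $P'$ in exactly one way. The even gaps are *test* gaps, and a test gap of length $BQ$ is *big*.

The string $T'$ has $K=2\nu+2=O(Nd)$ ones. We require $2^B\ge(256K)^3$, set $G=2^{11B}$, and define
$$\Phi=\sum_{\text{skeletons }s\text{ of }P'\text{ in }T'}\mathrm{weight}(s)\cdot G^{-\mathrm{skips}(s)} .$$

When text gap $g'$ is assigned to pattern gap $g$, we call $g'-g$ its *offset*. Read the assigned text gaps from left to right. The offset increases by one at each skip and otherwise stays constant. An odd pattern gap meets jolly gaps at even offsets and test gaps at odd offsets. Thus three consecutive offsets, even, odd and even, play the part of the three rows of [8].

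**Lemma 7.** *Suppose that a factor of $t$ has length at least two, begins and ends with $Q$, and is entrywise at least some equally long factor of $a$. Then there is an orthogonal pair.*

*Proof.* The factor of $t$ cannot contain $000$, since $a$ does not. It therefore equals some $H(y_j)$. The second and third entries of the factor of $a$ must be zero, so that factor equals $1F(x_i)$ for some $i$. Comparing entries gives $x_i[h]\le1-y_j[h]$ for every $h$. ∎

**Lemma 8.** *We always have $\Phi\ge1$. If there is an orthogonal pair, then $\Phi\ge2^{2B}$.*

*Proof.* The skeleton with constant offset zero has weight one and no skips.

Suppose that $x_i\cdot y_j=0$. The factor $1F(x_i)$ of $a$ starts at index $k_0=\kappa+(i-1)D$. The factor $H(y_j)$ of $t$ starts at index $\ell_0=\kappa'+(j-1)(D+4)+1$. We have $0\le\ell_0-k_0\le\nu-\mu$. Put
$$o=2(\ell_0-k_0)+1,\qquad g_1=2k_0-1,\qquad g_2=2(k_0+D)-1 .$$
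Use offset $o-1$ before pattern gap $g_1$, offset $o$ between $g_1$ and $g_2$, and offset $o+1$ after $g_2$. Assign to $g_1$ the text gaps at offsets $o-1$ and $o$, and to $g_2$ those at offsets $o$ and $o+1$. Since $0\le o-1$ and $o+1\le2(\nu-\mu)+2$, this is a skeleton. It has two skips.

Each of $g_1$ and $g_2$ receives a jolly gap and a big gap, and contributes $\binom{(Q+1)B}{B}\ge Q^B$ to (2). Every other nonempty pattern gap receives a single gap of length $B$. Between $g_1$ and $g_2$ this follows from orthogonality, and elsewhere the gap received is jolly. Hence $\Phi\ge Q^{2B}G^{-2}=2^{2B}$. ∎

**Lemma 9.** *If there is no orthogonal pair, then $\Phi\le2K$.*

*Proof.* Fix a skeleton of nonzero weight with $k$ skips. Call a nonempty pattern gap *rewarded* if a big gap is assigned to it, and let $E$ be the number of rewarded gaps. We first show that $E\le k/2$. We may assume $E\ge1$.

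Choose one big gap for each rewarded gap. From left to right, the chosen gaps have odd offsets $o_1\le\dots\le o_E$. Suppose that $o_e=o_{e+1}$. Then there is no skip between these two big gaps. Each pattern gap strictly between the two rewarded gaps receives exactly one text gap, at offset $o_e$. That text gap is long enough, because the weight is nonzero. Lemma 7 then gives an orthogonal pair. Hence $o_{e+1}\ge o_e+2$ for all $e$.

The first pattern gap has length $B$. It can only receive text gaps of index at most $2(\nu-\mu)+3=2\kappa'+1$, and all test gaps in that range are empty. So it is not rewarded, and it receives a jolly gap, whose offset is even and thus at most $o_1-1$. Symmetrically, the last pattern gap receives a gap of offset at least $o_E+1$. Therefore $k\ge1+2(E-1)+1=2E$.

Next we bound the weight, using $\binom zB\le(ez/B)^B$. Consider a nonempty pattern gap that receives $u+1$ text gaps.

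- If it is not rewarded, it receives at most $(u+1)B$ zeros. Its factor is at most $1$ for $u=0$, and at most $(e(u+1))^B\le2^{3uB}$ for $u\ge1$.
- If it is rewarded, its factor is at most $(e(u+1)Q)^B\le2^{14B+3uB}$.

The values $u$ sum to at most $k$. The weight is thus at most $2^{14BE+3Bk}\le2^{10Bk}$.

A skeleton is determined by its first one and its skipped ones, so at most $K^{k+1}$ skeletons have $k$ skips. It follows that
$$\Phi\le\sum_{k\ge0}K^{k+1}2^{-Bk}\le2K .\qquad∎$$

### 3.3 Charging for Skips

We now pad both strings so that each one of $T'$ lying outside an occurrence of $P'$ multiplies the count by about $G$. The error must stay bounded regardless of how many such ones there are.

Let $\lambda=\log G$, $r=2\lambda K$, and $\psi(L)=\binom Lr/\binom{2r}r$. For $2r\le L<4r$,
$$\frac43\le\frac{\psi(L+1)}{\psi(L)}=\frac{L+1}{L+1-r}\le2 .\tag{3}$$
In particular, $\psi(7r/2)\ge(4/3)^{3\lambda K}\ge G^K$.

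Multiply the ratios in (3) with $O(\log r)$-bit mantissas, rounding down. This gives estimates between $\psi(L)/2$ and $\psi(L)$, starting with the exact value $1$ at $L=2r$. For $0\le j<K$, let $L_j$ be the first $L\ge2r$ whose estimate is at least $G^j$. Then
$$2r=L_0\le\dots\le L_{K-1}\le7r/2,\qquad G^j\le\psi(L_j)\le4G^j .$$
With $S^{\mathrm R}$ denoting the reverse of $S$, define
$$U=\mathtt0^{L_0}\mathtt1\,\mathtt0^{L_1-L_0}\mathtt1\cdots\mathtt0^{L_{K-1}-L_{K-2}}\mathtt1,\qquad V=\mathtt0^r\mathtt1^K,$$
$$T=U\,T'\,U^{\mathrm R},\qquad P=V\,P'\,V^{\mathrm R},\qquad\Gamma=\binom{2r}r^2G^{K-2\mu}.$$

**Lemma 10.** $\ \Gamma\Phi\le\binom TP\le64\,\Gamma\Phi$.

*Proof.* Both $U$ and $V$ contain exactly $K$ ones, and $P'$ begins and ends with $\mathtt1$. So every occurrence of $P$ places $P'$ inside $T'$. Fix this placement. Let $c$ and $c'$ be the numbers of ones of $T'$ before and after it.

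There are $K+c$ ones available for $V$. If the first one of $V$ uses the $(j+1)$-th of them, then $j\le c<K$, so this symbol lies in $U$ and is preceded by $L_j$ zeros. The number of ways to place $V$ is therefore
$$\sum_{j=0}^{c}\binom{L_j}r\binom{K-1+c-j}{c-j}.\tag{4}$$
The term $j=c$ is at least $\binom{2r}rG^c$. The second binomial is at most $K^{c-j}$, so the whole sum is at most
$$4\binom{2r}rG^c\sum_{i\ge0}(K/G)^i\le8\binom{2r}rG^c .$$
The same bounds hold for $V^{\mathrm R}$, with $c'$ in place of $c$.

The string $P'$ has $2\mu$ ones, so a placement with $k$ skips satisfies $c+c'=K-2\mu-k$. It thus extends to between $\Gamma G^{-k}$ and $64\Gamma G^{-k}$ occurrences of $P$. Summing over all placements proves the claim. ∎

### 3.4 Putting All Together

*Proof of Theorem 2.*

**Correctness.** By Lemmas 8, 9 and 10, $\binom TP\ge2^{2B}\Gamma$ if there is an orthogonal pair, and $\binom TP\le128K\Gamma$ otherwise. An approximation within a factor $2^{B/2}$ is at least $2^{3B/2}\Gamma$ in the first case and at most $2^{5B/6}\Gamma$ in the second. A factor-two estimate of $\Gamma$ suffices to tell these cases apart.

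**Cost.** Both strings have length $\Theta(KB)$. They are built in near-linear time, as is the estimate of $\Gamma$, which is another floating-point product. We need $B\ge2n^\delta$ in addition to $2^B\ge(256K)^3$. Both conditions hold for some $B=O(K^{\delta/(1-\delta)}\log K)$. Then $n=O(K^{1/(1-\delta)}\log K)$.

**Using the OV Hypothesis.** An $O(n^{2-2\delta-\epsilon})$-time algorithm would solve OV in time
$$\bigl(K^{2-\epsilon/(1-\delta)}+K^{1/(1-\delta)}\bigr)\,\mathrm{polylog}(K).$$
Both exponents are below two and $K=O(Nd)$, so the hypothesis would fail. ∎

*Proof of Corollary 3.* We may assume that $X$ does not contain the zero vector. Take $B=\Theta(\log K)$ and build $T$ and $P$ as above. Build a second text $T_0$ in the same way, with every vector of $Y$ replaced by the all-ones vector. The pattern and $\Gamma$ do not change, and $\Gamma\le\binom{T_0}P\le128K\Gamma$.

Prepending $\mathtt0^B$ to $T_0$ replaces each $L_j$ in (4) by $L_j+B\le4r$. By (3), it multiplies the count by a factor between $(4/3)^B\ge256K$ and $2^B$. Hence
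$$128K\Gamma<\binom{\mathtt0^BT_0}P<2^{2B}\Gamma .$$
So $T$ contains more occurrences than $\mathtt0^BT_0$ if there is an orthogonal pair, and fewer otherwise.

Finally, prepend ones to the shorter text until the lengths agree. This changes no count, because $P$ begins with $\mathtt0$. For codewords of equal length, the likelihoods are proportional to the counts. The length is $O(K\log K)$, and the claim follows. ∎

## 4 Short Patterns

In this section we prove Theorem 4. Let $\sigma\ge2$ be the alphabet size, and let $f_i(j)=\binom{T[1..j]}{P[1..i]}$. By (1), for $j'\le j$,
$$f_i(j)=f_i(j')+\sum_{t=1}^{i}f_{i-t}(j')\binom{T(j',j]}{P(i-t,i]}.\tag{5}$$
The idea is that the terms of this sum decay geometrically on any interval where the preceding rows grow little. A few terms then describe row $i$ on the whole interval.

### 4.1 Algorithm

Let $k$ be the least positive integer with $k^2-k-2\ge\log(m/\rho)$. Put $\eta=2^{-k-1}$ and $\tau=2^{-k^2}$, so that $2m\tau\le\rho\eta$.

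We first tabulate $\binom{T[1..j]}v$ exactly, for all $j$ and all words $v$ of length at most $k$. This takes $O(\sigma^kn)$ additions. By (1),
$$\binom{T(j',j]}v=\binom{T[1..j]}v-\sum_{\substack{v=v'v''\\|v'|\ge1}}\binom{T[1..j']}{v'}\binom{T(j',j]}{v''}.$$
Thus the counts in $T(j',j]$ of all suffixes of a word of length at most $k$ can be found exactly with $O(k^2)$ operations, in order of increasing length.

We construct approximations $g_i$ of $f_i$ row by row, starting with $g_0\equiv1$. Row $i\ge1$ has *breakpoints* $0=j_0<j_1<\dots<j_z=n$. Given $j_s$, the next breakpoint is the least $j>j_s$ such that
$$g_{i-t}(j)>(1+\eta)\,g_{i-t}(j_s)\quad\text{for some }1\le t\le\min(k,i).$$
If there is no such $j$, it is $n$. We set $g_i(0)=0$ and, for $j_s<j\le j_{s+1}$,
$$g_i(j)=g_i(j_s)+\sum_{t=1}^{\min(k,i)}g_{i-t}(j_s)\binom{T(j_s,j]}{P(i-t,i]}.\tag{6}$$
Each product and each sum in (6) is rounded down to its $w=k^2+\lceil\log(4kn)\rceil$ leading bits.

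We store only the breakpoints and, for each of them, the at most $k+1$ values of $g$ used in (6). Any other value is evaluated on demand, by locating its interval and applying (6). The output is $g_m(n)$.

### 4.2 Correctness and Complexity

**Lemma 11.** *Each $g_i$ is nondecreasing and integer-valued, and $(1-2\tau)^if_i\le g_i\le f_i$.*

*Proof.* We use induction on $i$, the case $i=0$ being clear. Rounding down is monotone and preserves integrality, and the counts in (6) are nondecreasing in $j$. This gives the first two properties. Comparing (5) with (6) gives $g_i\le f_i$.

For the lower bound, fix consecutive breakpoints $j_s,j_{s+1}$. For $x\ge j_s$, let $R_t(i',x)$ count the occurrences of $P[1..i']$ in $T[1..x]$ that use at least $t$ positions greater than $j_s$. For $j_s<j\le j_{s+1}$, the sum in (5) with $j'=j_s$ equals $R_1(i,j)$. Its terms with $t>k$ add up to $R_{k+1}(i,j)$. We claim that
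$$R_{k+1}(i,j)\le\tau\,R_1(i,j).\tag{7}$$

This is trivial for $i\le k$, so let $i>k$. By induction, all earlier rows satisfy $g\ge(1-2m\tau)f\ge(1-\eta)f$. For $1\le t\le k$ and $j_s\le x<j_{s+1}$, the choice of breakpoints gives
$$f_{i-t}(j_s)\ge g_{i-t}(j_s)\ge\frac{g_{i-t}(x)}{1+\eta}\ge(1-2\eta)f_{i-t}(x).$$
In other words, $R_1(i-t,x)\le2\eta\,R_0(i-t,x)$.

Classifying occurrences by their last position gives, for $t',i'\ge1$,
$$R_{t'}(i',x)=\sum_{\substack{j_s<y\le x\\T[y]=P[i']}}R_{t'-1}(i'-1,y-1).$$
Applying this recurrence $t$ times to both sides yields $R_{t+1}(i,j)\le2\eta\,R_t(i,j)$. Chaining these inequalities for $t=1,\dots,k$ proves (7), since $(2\eta)^k=\tau$.

Before rounding, the sum in (6) is therefore at least
$$(1-2\tau)^{i-1}(1-\tau)\bigl(f_i(j)-f_i(j_s)\bigr).$$
These differences telescope over the intervals of row $i$. At most $2kn$ roundings within the row affect any one value, and together they retain a fraction at least $1-2kn\cdot2^{1-w}\ge1-\tau$. As $(1-\tau)^2\ge1-2\tau$, the lemma follows. ∎

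*Proof of Theorem 4.* By Lemma 11, the output has relative error at most $2m\tau\le\rho$.

All values of $g$ lie in $\{0\}\cup[1,n^m]$. At each breakpoint of a row, other than the first and the last, one of at most $k$ nondecreasing rows becomes positive or grows by a factor greater than $1+\eta$. A row thus has $O(km\eta^{-1}\log n)$ breakpoints. Each is found by binary search with $O(k\log n)$ evaluations of earlier rows. One evaluation takes $O(k^2+\log n)$ operations.

All exact counts, mantissas and exponents have $O(k\log n+k^2)$ bits. The total time is $(\sigma^kn+2^km^2)\,\mathrm{poly}(k,\log n)$, where $k=O(1+\sqrt{\log(m/\rho)})$. ∎

## 5 Modular Counting

Fix a prime $p$. We start from vectors $x_1,\dots,x_M$ and $y_1,\dots,y_N$ with $M\le N$. We first work over the alphabet $\{\mathtt b,\mathtt e,\mathtt l,\mathtt r,\mathtt s,\mathtt t,\mathtt0,\mathtt1\}$ and then encode it in binary.

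### 5.1 Pattern

Let $P_x=x[1]\,\mathtt s\,x[2]\,\mathtt s\cdots x[d]\,\mathtt s$, and define
$$P=\mathtt b\;\mathtt lP_{x_1}\mathtt r\;\mathtt t\;\mathtt lP_{x_2}\mathtt r\;\mathtt t\cdots\mathtt t\;\mathtt lP_{x_M}\mathtt r\;\mathtt e .$$
No two adjacent symbols of $P$ are equal. Let $m=|P|$, and define $u_i,v_i$ so that $P(u_i,v_i]$ is the $i$-th block $\mathtt lP_{x_i}\mathtt r$. Because of the separators $\mathtt t$, no $v_i$ equals any $u_{i'}$.

For a word $S$, let $A(S)$ be the upper triangular matrix over $\mathbb F_p$, indexed by $0,\dots,m$, whose entry $(u,v)$ is $\binom S{P(u,v]}$ for $u\le v$. By (1), $A(SS')=A(S)A(S')$. Let $E_{u,v}$ denote a matrix unit. For a symbol $c$ we have
$$A(c)=I+J_c,\qquad J_c=\sum_{i:\,P[i]=c}E_{i-1,i}.$$
Adjacent symbols of $P$ differ, so $J_c^2=0$ and $A(c^{p-1})=A(c)^{-1}$. Let $S^{-1}$ be the word obtained by reversing $S$ and repeating each symbol $p-1$ times. Then $A(S^{-1})=A(S)^{-1}$.

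### 5.2 Text

Let $T_y$ be the concatenation of $\mathtt0\,\mathtt1^{1-y[h]}\,\mathtt s$ for $h=1,\dots,d$. Both $T_y$ and $P_x$ have $d$ symbols $\mathtt s$, which must be matched in order. Hence $\binom{T_y}{P_x}$ is one if $x\cdot y=0$ and zero otherwise.

The test gadget for $y$ is
$$W_y=C_y\;\mathtt r\;C_y^{-1}\;\mathtt r^{-1},\qquad\text{where }C_y=T_y^{-1}\,\mathtt l\,T_y .$$

**Lemma 12.** $\ A(W_y)=I+\sum_{i:\,x_i\cdot y=0}E_{u_i,v_i}$.

*Proof.* The symbol $P[u_i]$ is $\mathtt b$ or $\mathtt t$, and neither occurs in $T_y$. So column $u_i$ of $A(T_y)$, and therefore of its inverse, is a unit vector. It follows that $A(T_y)^{-1}J_{\mathtt l}=J_{\mathtt l}$. Thus $A(C_y)=I+S$, where $S=J_{\mathtt l}A(T_y)$.

Since $T_y$ contains no $\mathtt r$, the nonzero entries of $S$ lie at positions $(u_i,v)$ with $u_i<v<v_i$. The matrix $R=J_{\mathtt r}$ has its nonzero entries at $(v_i-1,v_i)$. Hence $S^2=R^2=RS=0$, and
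$$A(W_y)=(I+S)(I+R)(I-S)(I-R)=I+SR .$$
Finally, $SR=\sum_i\binom{T_y}{P_{x_i}}E_{u_i,v_i}$. ∎

Choose independent uniform bits $z_1,\dots,z_N$. The middle row is $W=W_{y_1}^{z_1}\cdots W_{y_N}^{z_N}$. Since $E_{u_i,v_i}E_{u_{i'},v_{i'}}=0$ for all $i,i'$, Lemma 12 gives
$$A(W)=I+\sum_i\omega_iE_{u_i,v_i},\qquad\omega_i=\sum_{j:\,x_i\cdot y_j=0}z_j .\tag{8}$$

The jolly gadget is $Z=\mathtt l\,(\mathtt{01s})^d\,\mathtt r$. It contains every word $\mathtt lP_x\mathtt r$ exactly once. As in [8], the first row may be entered, and the last row may be left, at any jolly gadget. We give these entrances and exits independent uniform multiplicities $c_k,c'_k\in\{0,\dots,p-1\}$:
$$U_1=\mathtt b^{c_M}\,Z\mathtt t\;\mathtt b^{c_{M-1}}\,Z\mathtt t\cdots Z\mathtt t\;\mathtt b^{c_1},\qquad U_2=\mathtt e^{c'_M}\,\mathtt tZ\;\mathtt e^{c'_{M-1}}\,\mathtt tZ\cdots\mathtt tZ\;\mathtt e^{c'_1}.$$

**Lemma 13.** *Let $\Delta=\binom{U_1WU_2}P-\binom{U_1U_2}P\bmod p$. If there is no orthogonal pair, then $\Delta=0$. Otherwise $\Delta\ne0$ with probability at least $1/8$.*

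*Proof.* Put $\alpha_i=\binom{U_1}{P(0,u_i]}$ and $\beta_i=\binom{U_2}{P(v_i,m]}$, both modulo $p$. By (8),
$$\Delta=\sum_i\alpha_i\,\omega_i\,\beta_i .$$
This is zero if there is no orthogonal pair.

The prefix $P(0,u_i]$ has one symbol $\mathtt b$ and $i-1$ symbols $\mathtt t$. The run $\mathtt b^{c_k}$ is followed by $k-1$ copies of $Z\mathtt t$. An occurrence starting at a given symbol of that run has no completion if $k<i$, and exactly one if $k=i$. Hence $\alpha_i$ equals $c_i$ plus a fixed linear combination of the $c_k$ with $k>i$. This triangular map is invertible, so $\alpha$ is uniform in $\mathbb F_p^M$. By symmetry, so is $\beta$. The vectors $\alpha$, $\beta$ and $\omega$ are independent.

Suppose that $x_i\cdot y_j=0$. Then $\omega_i\ne0$ with probability at least $1/2$, and $\beta_i\ne0$ with probability $1-1/p$. Given both events, $\Delta$ is a nonzero linear form in $\alpha$, so it is nonzero with probability $1-1/p$. ∎

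### 5.3 Binary Alphabet

Number the eight symbols $0,\dots,7$, and let $q=p^8\ge256$. Define
$$\theta(c,c')=(2^{c'}-2^c)(q-1)\bmod q^2 .$$
Encode a word $S$ of length $\ell$ as
$$\widehat S=\bigl\langle\theta(S[1],S[2]),\dots,\theta(S[\ell-1],S[\ell])\bigr\rangle .$$

**Lemma 14.** *If $|P|\ge2$ and adjacent symbols of $P$ differ, then $\binom{\widehat T}{\widehat P}\equiv\binom TP\pmod p$ for every nonempty $T$.*

*Proof.* Write $v=2^{c'}-2^c$. Then $|v|<q/2$, and a nonzero $v$ determines the pair $(c,c')$. The two base-$q$ digits of $\theta(c,c')$ are
$$(v-1,\;q-v)\ \text{ if }v>0,\qquad(q-|v|,\;|v|)\ \text{ if }v<0,\qquad(0,0)\ \text{ if }v=0 .$$
For $v\neq0$, the digit pair of $v$ is not coordinatewise at most that of any $v'\ne v$. Indeed, the digit sums in the three cases are $q-1$, $q$ and $0$, so the only possibility is $v>0>v'$. That would require $q-v\le|v'|$, which is false.

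Since $(1+X)^q\equiv1+X^q\pmod p$, we have Lucas' congruence in base $q$. Together with the preceding paragraph it shows the following. If $c\ne c'$ and $z\ge0$ satisfies $z\equiv\theta(f,f')\pmod{q^2}$, then
$$\binom z{\theta(c,c')}\equiv\begin{cases}1&\text{if }(f,f')=(c,c'),\\0&\text{otherwise}\end{cases}\pmod p .$$

The ones of $\widehat T$ correspond to the positions of $T$. By telescoping, the number of zeros between the ones for positions $j<j'$ is congruent to $\theta(T[j],T[j'])$ modulo $q^2$. Therefore the weight (2) of a skeleton is congruent to one if its positions form an occurrence of $P$ in $T$, and to zero otherwise. ∎

### 5.4 Putting All Together

*Proof of Theorem 5.* We may assume $\epsilon\le\gamma$.

**Correctness.** Given an OV instance, split $X$ into $O(N/M)$ groups of at most $M=\lceil N^\gamma\rceil$ vectors. For each group, build the pattern and the two texts of Lemma 13, and encode them by Lemma 14. Two calls to the assumed algorithm give $\Delta$. Repeat the experiment a constant number of times per group, and accept if some $\Delta$ is nonzero. By Lemma 13, this decides OV with bounded error. If the assumed algorithm is randomized, we repeat each call $O(\log N)$ times and take the majority.

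**Cost.** For fixed $p$, the encoded pattern has length $O(Md)$. The encoded texts have length $O(Nd)$. All of them are built in linear time. The length conditions of the theorem hold for some $n=O(Nd^{1/\gamma})$.

**Using the OV Hypothesis.** The total time is
$$O\bigl((N/M)\cdot N^{1+\gamma-\epsilon}\,\mathrm{poly}(d)\log N\bigr)=O\bigl(N^{2-\epsilon}\,\mathrm{poly}(d)\log N\bigr),$$
which contradicts the hypothesis. ∎
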